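\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{Weierstrass formulae without integration for harmonic maps of finite uniton number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the compact simple Lie groups for which harmonic maps of finite uniton number can be written, without integration, in terms of arbitrary meromorphic functions and their derivatives. They are all the groups except $G_2$, $F_4$ and $E_8$, and the same answer holds for inner symmetric spaces. For the three exceptions a single integration is enough. For $G_2$ we solve the equations explicitly. In particular, the quadratic and cubic equations for harmonic spheres in $G_2$ reduce to the vanishing of the residues of one rational $1$-form.
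\end{abstract}

\section{Introduction}

By the work of Uhlenbeck \cite{U}, a harmonic map from a Riemann surface $M$ into a compact Lie group $G$ is encoded, at least locally, by an \emph{extended solution}, which is a holomorphic map into the based loop group $\Omega G$. The harmonic map has \emph{finite uniton number} if the extended solution can be taken to be a Laurent polynomial in the loop parameter $\lambda$. This is always possible when $M=S^2$. Burstall and Guest \cite{BG} used the Bruhat decomposition of the algebraic loop group to sort these maps into finitely many types, indexed by the \emph{canonical elements} $\xi$ of $G$.

More precisely, the maps of type $\xi$ correspond to the meromorphic curves in a certain nilpotent group which are tangent to a left-invariant distribution. Such curves can be found by repeated integration, as Bryant \cite{Br2} had shown in the $S^1$-invariant case. But the primitive of a meromorphic $1$-form is seldom meromorphic, so the initial data cannot be chosen freely.

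For the unitary group the integrations can be avoided, by Guest's Frenet frames \cite{G} or by the formulae of Ferreira, Sim\~oes and Wood \cite{FSW1}. Correia and Pacheco \cite{CP} described the Frenet frame data for $G_2$. These data are not free: for harmonic spheres they have to satisfy a system of quadratic and cubic equations. Twistor lifts were later studied for $G_2/SO(4)$ in \cite{SW} and for the Cayley plane in \cite{CPS}. Free data for the orthogonal group were found by Ferreira, Sim\~oes and Wood \cite{FSW2}, through an induction from $O(n-2)$ to $O(n)$ which in general gives the solutions locally, and Oliver \cite{O} adapted their method to the symplectic group. It is remarked in both \cite{G} and \cite{FSW2} that these methods do not seem to carry over to a general compact Lie group.

In this paper we settle the question for every compact simple group:
\begin{quote}
\emph{The harmonic maps of finite uniton number into $G$, or into any given irreducible inner symmetric space of $G$, can be written without integration in terms of free meromorphic functions if, and only if, $G$ is not $G_2$, $F_4$ or $E_8$.}
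\end{quote}
The exceptions are the groups with no Hermitian symmetric quotient, which are also those left out of the factorization theorem of Burstall and Rawnsley \cite{BR}.

The positive half (Theorem \ref{main+}) is global on any Riemann surface. It covers degenerate solutions as well as generic ones, and it includes $E_6$ and $E_7$. We factorize a solution into abelian pieces, in a Lie-theoretic version of the induction of \cite{FSW2}. Each piece satisfies a linear equation, which we solve by the standard method for controllable linear systems \cite{Bk,FLMR}. For $G_2$, $F_4$ and $E_8$ one integration remains, and for generic solutions it is a scalar one (Theorem \ref{one}).

The negative half (Theorems \ref{main-}, \ref{maps} and \ref{sym}) says that this integration cannot be removed, even by local or transcendental formulae. For $G_2$ the underlying fact is classical. The relevant distribution is Cartan's \cite{Ca} (see also \cite{Br1}), and Hilbert \cite{H} proved that its equation $\dot t=\frac12\ddot y^{\,2}$ has no integral-free general solution. We extend Hilbert's theorem to $F_4$ and $E_8$. Like Hilbert's proof and the ruled manifold criterion of control theory \cite{R}, ours begins by varying the highest derivative in a hypothetical formula. We then follow the variation through all lower orders and obtain an abelian subalgebra which cannot exist in these three Lie algebras.

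Finally we return to $G_2$ and write down all harmonic maps of finite uniton number (Theorem \ref{g2}). All the constraints of \cite{CP} are solved except one, namely that $\ddot y^{\,2}dx$ be exact for two of the meromorphic functions $x,y$.

\section{Harmonic maps into a Lie group}\label{prelim}

Let $M$ be a connected Riemann surface and $z$ a non-constant meromorphic function on $M$. A prime denotes $d/dz$. Let $G$ be a compact simple Lie group of rank $n$. Since locally isomorphic groups have locally the same harmonic maps, we assume that $G$ has trivial centre. We let $G$ act on $\g^\C$ by the adjoint representation and denote by $H_+\subset L^2(S^1,\g^\C)$ the Hardy space. An extended solution $\Phi:M\to\Omega G$ of the harmonic map $\varphi=\Phi_{-1}$ satisfies
$$\Phi^{-1}\Phi_z=\tfrac12(1-\lambda^{-1})\,\varphi^{-1}\varphi_z .$$
In the finite uniton case it is recovered from $W=\Phi H_+$ by a finite Gram--Schmidt process \cite{PS}.

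\subsection{Canonical elements}

Number the simple roots $\alpha_1,\dots,\alpha_n$ as in Bourbaki's tables, define $H_j$ by $\alpha_i(H_j)=\sqrt{-1}\,\delta_{ij}$, and let $\theta$ be the highest root. The \emph{canonical elements} are the sums $\xi=\sum_{i\in I}H_i$ with $I\subset\{1,\dots,n\}$. We put $\rho=H_1+\dots+H_n$.

The homomorphism $\gamma_\xi:S^1\to G$ defined by $\xi$ acts as $\lambda^j$ on the $\sqrt{-1}\,j$-eigenspace $\g_j$ of $\ad\xi$. Let $r(\xi)$ be the largest $j$ with $\g_j\neq0$, and set
$$\fn_\xi=\bigoplus_{j\geq1}\g_j,\qquad \fu_\xi=\bigoplus_{0\leq i<j}\lambda^i\g_j,\qquad \fh_\xi=\bigoplus_{j\geq1}\lambda^{j-1}\g_j .$$
Since $\g_{j+1}=[\g_1,\g_j]$ for $j\geq1$, the nilpotent Lie algebra $\fu_\xi$ is generated by $\fh_\xi$. We drop the subscript $\xi$ when there is no risk of confusion.

Let $\Omega_\xi$ be the conjugacy class of $\gamma_\xi$, a flag manifold of complex dimension $\dim\fh_\xi$. Let $u_\xi:U_\xi\to\Omega_\xi$ be the corresponding piece of the Bruhat decomposition, so that $U_\xi H_+=\Lambda^+_{\rm alg}G^\C\gamma_\xi H_+$. The map $\Psi\mapsto\Psi\gamma_\xi H_+$ identifies $\exp\fu_\xi$ with an open cell of $U_\xi$.

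\begin{thm}[{\cite[\S4]{BG}}]\label{bg}
Up to left translation, a harmonic map $M\to G$ of finite uniton number has an extended solution $\Phi$ which takes values in $U_\xi$ off a discrete set, for some canonical $\xi$. After conjugation by a constant element of $G$, any such $\Phi$ is given by $\Phi H_+=\Psi\gamma_\xi H_+$, where $\Psi:M\to\exp\fu_\xi$ is meromorphic and
\begin{equation}\label{eq}
\Psi^{-1}\Psi'\in\fh_\xi .
\end{equation}
Conversely, every meromorphic solution of \eqref{eq} defines an extended solution on $M$.
\end{thm}

We call such a $\Psi$ a \emph{solution of type $\xi$}. Its \emph{base curve} $\Psi_0=\Psi|_{\lambda=0}$ takes values in $\exp\fn_\xi$ and satisfies $\Psi_0^{-1}\Psi_0'\in\g_1$. It represents the $S^1$-invariant extended solution $u_\xi\circ\Phi$.

We shall use the following form of the normalization procedure of \cite{BG,CP}.

\begin{lem}\label{lower}
Write $\Psi^{-1}\Psi'=\sum\lambda^{j-1}\eta_j$ with $\eta_j\in\g_j$. If $\sum\eta_j$ takes values in $\fn_{\zeta}$ for a canonical element $\zeta$, then there is a constant loop $\gamma\in\Omega_{\rm alg}G$ such that $\gamma\Phi$ takes values in $U_{\zeta}$ off a discrete set.
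\end{lem}
\begin{proof}
Choose $z_0$ which is not a pole, and put $g=\Psi(z_0)\gamma_\xi\gamma_\zeta^{-1}$ and $\tilde\Psi=g^{-1}\Psi\gamma_\xi\gamma_\zeta^{-1}$. Then $\tilde\Psi(z_0)=e$ and $\tilde\Psi^{-1}\tilde\Psi'=\lambda^{-1}\gamma_\zeta(\sum\eta_j)\gamma_\zeta^{-1}\in\fh_\zeta$, so $\tilde\Psi$ takes values in $\exp\fu_\zeta$. Factorize $g=\gamma^{-1}b$ with $\gamma\in\Omega_{\rm alg}G$ and $b\in\Lambda^+_{\rm alg}G^\C$. Then $\gamma\Phi H_+=b\tilde\Psi\gamma_\zeta H_+$.
\end{proof}

\subsection{Generic solutions and free formulae}

We say that a statement holds for \emph{generic} solutions if, for some $d$, it holds for every solution whose image lies in no algebraic hypersurface of degree at most $d$ in $\exp\fu\cong\fu$. This condition is the non-vanishing of one Wronskian. If $P$ is a polynomial map from $\exp\fu$ to a vector space, then for generic $\Psi$ the values of $P\circ\Psi$ span the same subspace as the values of $P$.

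\begin{lem}\label{gen}
For each $d$ there is a polynomial solution $\C\to\exp\fu$ whose image lies in no hypersurface of degree at most $d$.
\end{lem}
\begin{proof}
Choose a finite set of points which lies in no such hypersurface. This is an open condition on the points. As $\fh$ generates $\fu$, every element of $\exp\fu$ is a product of elements of $\exp\fh$. So there is a piecewise constant $\eta:[0,1]\to\fh$ such that the solution of $\Psi^{-1}\Psi'=\eta$, $\Psi(0)=e$, passes through all these points. Now replace $\eta$ by a polynomial which is close to it in $L^1$.
\end{proof}

Let $J^k$ be the space of $k$-jets of holomorphic maps $f=(f_1,\dots,f_m)$ from $\C$ to $\C^m$, with coordinates $z$ and $f_a^{(p)}$. The total derivative is
$$D=\frac{\partial}{\partial z}+\sum_{a,p}f_a^{(p+1)}\frac{\partial}{\partial f_a^{(p)}} .$$
A meromorphic function $g$ on a connected open subset of $J^k$ with $Dg=0$ is constant. Indeed, the coefficient of $f_a^{(k+1)}$ in $Dg$ is $\partial g/\partial f_a^{(k)}$, and one descends on $k$.

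A \emph{free formula} of type $\xi$ is a smooth map $F:\cO\to\exp\fu_\xi$, with $\cO\subset J^k$ open and $m,k$ arbitrary, such that $F\circ j^kf$ is a holomorphic solution of \eqref{eq} for every holomorphic germ $f$ whose jet lies in $\cO$. Such an $F$ satisfies $\overline DF=0$, and the same descent shows that it is holomorphic. We call $F$
\begin{itemize}
\item \emph{complete} if it is rational and every generic solution, on every Riemann surface, equals $F\circ j^kf$ for some meromorphic $f$;
\item \emph{dominant} if its differential is surjective at some point.
\end{itemize}
By Lemma \ref{gen}, a complete formula has Zariski dense image, so it is dominant. Our existence results give complete formulae, and our non-existence results exclude even dominant ones.

\section{Weierstrass formulae}\label{positive}

\subsection{A linear equation}

The next lemma is a version of Brunovsk\'y's normal form \cite{Bk}.

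\begin{lem}\label{lin}
Let $V$ be a finite-dimensional complex vector space and let $b_1,\dots,b_m,c:M\to V$ be meromorphic. Let $V_i\subset V$ be spanned by the values of $b_1,\dots,b_i$, with $V_0=0$, and suppose that $c$ takes values in $V_m$. Then the meromorphic solutions $(v,u_1,\dots,u_m)$ of
$$v'=c+u_1b_1+\dots+u_mb_m$$
correspond bijectively to the choices of $m$ meromorphic functions $f_1,\dots,f_m$ and a constant in $V/V_m$. For a given flag $(V_i)$, the correspondence and its inverse involve only differentiation and a fixed sequence of rational operations.
\end{lem}
\begin{proof}
The class of $v$ in $V/V_m$ is constant, so we may assume $V=V_m$. We use induction on $m$. Choose a splitting $V=V_{m-1}\oplus V^\flat$ and indicate components in $V^\flat$ by $\flat$. Then
\begin{equation}\label{single}
(v^\flat)'=c^\flat+u_mb,\qquad b=b_m^\flat .
\end{equation}
Once this is solved, the $V_{m-1}$-component of $v$ satisfies an equation of the original form with $m-1$ in place of $m$. So it is enough to treat \eqref{single}.

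If $V^\flat=0$, take $f_m=u_m$. Otherwise let $d=\dim V^\flat$. The values of $b$ span $V^\flat$, so the Wronskian $\det(b,b',\dots,b^{(d-1)})$ is not identically zero. Write
$$b^{(d)}=\sum_{s<d}a_sb^{(s)},\qquad c^\flat=\sum_{s<d}c_sb^{(s)},\qquad v^\flat=\sum_{s<d}p_sb^{(s)} .$$
With $f_m=p_{d-1}$, equation \eqref{single} becomes
\begin{equation}\label{rec}
p_{s-1}=c_s-p_s'-a_sf_m\quad(s=d-1,\dots,1),\qquad u_m=p_0'+a_0f_m-c_0 .
\end{equation}
Thus $f_m$ is arbitrary and determines the other unknowns.
\end{proof}

The flag $(V_i)$ is itself found by linear algebra from the $b_i$ and their derivatives.

\subsection{Factorization into abelian factors}

\begin{lem}\label{order}
The simple roots can be ordered as $\beta_1,\dots,\beta_n$ so that, for each $k$, the coefficient of $\beta_k$ is at most $1$ in every root lying in the span of $\beta_1,\dots,\beta_k$, with one exception: for $G_2$, $F_4$ and $E_8$, the coefficient of $\beta_n$ in $\theta$ is $2$.
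\end{lem}
\begin{proof}
Every connected Dynkin diagram other than these three has a simple root with coefficient $1$ in the highest root, and none of the three is a proper subdiagram of a connected Dynkin diagram. So we can remove such simple roots one at a time, starting with $\beta_n$. In the three exceptional cases we start instead with the simple root $\beta_n$ which is not orthogonal to $\theta$. Its coefficient in a root $\alpha$ is $\langle\alpha,\theta^\vee\rangle$, and this is at most $1$ for $\alpha\neq\theta$.
\end{proof}

Let $\fa_k$ be the sum of the spaces $\lambda^i\g_\alpha\subset\fu$ for which $\alpha$ lies in the span of $\beta_1,\dots,\beta_k$ and has $\beta_k$-coefficient $1$. Put $\fz=\fu\cap\g_\theta[\lambda]$ for $G_2$, $F_4$ and $E_8$, and $\fz=0$ otherwise. Then $\fu=\fa_1\oplus\dots\oplus\fa_n\oplus\fz$, and $\fh$ is the sum of its intersections with these summands. Moreover $\fz$ is central, and
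$$[\fa_j,\fa_k]\subset\fa_k\ \ (j<k),\qquad [\fa_k,\fa_k]=0\ \ (k<n),\qquad [\fa_n,\fa_n]\subset\fz .$$
Hence every meromorphic $\Psi:M\to\exp\fu$ has a unique factorization
$$\Psi=\exp(t)\exp(v_n)\cdots\exp(v_1),\qquad t:M\to\fz,\quad v_k:M\to\fa_k,$$
with meromorphic $t$ and $v_k$. Set $\Psi_{(k)}=\exp(v_k)\cdots\exp(v_1)$ and $\Psi_{(0)}=e$. Then
$$\Psi^{-1}\Psi'=\sum_{k=1}^n\Ad(\Psi_{(k-1)})^{-1}v_k'+t'-\tfrac12[v_n,v_n'],$$
and the $k$-th term of the sum lies in $\fa_k$. So \eqref{eq} is equivalent to
\begin{align}
v_k'&\in\Ad(\Psi_{(k-1)})(\fh\cap\fa_k)\qquad(k=1,\dots,n),\label{tower}\\
t'-\tfrac12[v_n,v_n']&\in\fh\cap\fz .\label{centre}
\end{align}

\begin{thm}\label{main+}
Suppose that $G$ is not $G_2$, $F_4$ or $E_8$, and let $\xi$ be canonical. The solutions of type $\xi$ on $M$ are obtained bijectively, by $n$ applications of Lemma \ref{lin} and without integration, from $\dim_\C\Omega_\xi$ arbitrary meromorphic functions and finitely many constants.

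For generic solutions no constants occur, and the procedure is a single complete formula. The meromorphic functions are then rational in $\Psi$ and its derivatives.
\end{thm}
\begin{proof}
Here $\fz=0$, so only \eqref{tower} has to be solved. Fix a basis $E_1,\dots,E_m$ of $\fh\cap\fa_k$. When $v_1,\dots,v_{k-1}$ are known, \eqref{tower} is the equation of Lemma \ref{lin} with $V=\fa_k$, $c=0$ and $b_i=\Ad(\Psi_{(k-1)})E_i$. The $b_i$ are pointwise independent, so $v_k$ determines the $u_i$. The total number of free functions is $\sum_k\dim(\fh\cap\fa_k)=\dim\fh$. This proves the first assertion.

In step $k$, the space $V_i$ is always contained in the $(\fa_1\oplus\dots\oplus\fa_{k-1})$-submodule $\hat V_i$ of $\fa_k$ generated by $E_1,\dots,E_i$. For generic $\Psi$ we have $V_i=\hat V_i$. If we replace the summand $\fa_k$ of $\fu$ by $\hat V_m$, we obtain a subalgebra containing $\fh$, so $\hat V_m=\fa_k$. Thus all generic solutions use the same flags and no constants, and are given by the same rational expression $F$ in the jets of the free functions. Its denominators are not identically zero, because generic solutions exist. For any data at which the Wronskians in the successive steps do not vanish, we again have $V_i=\hat V_i$, so $F$ produces a solution. Hence $F$ is a complete formula. The last assertion follows from Lemma \ref{lin}.
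\end{proof}

\subsection{The groups $G_2$, $F_4$ and $E_8$}

\begin{thm}\label{one}
Let $G$ be $G_2$, $F_4$ or $E_8$, and let $\xi\neq0$ be canonical.
\begin{enumerate}
\item[(a)] Every solution of type $\xi$ is obtained from $\dim_\C\Omega_\xi$ meromorphic functions and finitely many constants by $n$ applications of Lemma \ref{lin}, followed by the integration of one $1$-form with values in $\g_\theta[\lambda]/(\lambda^{r(\xi)-1})$.
\item[(b)] Every generic solution is obtained from $\dim_\C\Omega_\xi$ meromorphic functions by differentiation, rational operations and the integration of one scalar $1$-form.
\end{enumerate}
Apart from the non-vanishing of Wronskians in (b), the only constraint on the data is that the $1$-form have a meromorphic primitive.
\end{thm}
\begin{proof}
(a) Solve \eqref{tower} as before. Since $\fh\cap\fz=\lambda^{r(\xi)-1}\g_\theta$, equation \eqref{centre} leaves the top coefficient of $t$ free and gives $t\equiv\frac12\int[v_n,dv_n]$ modulo $\lambda^{r(\xi)-1}$.

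(b) The same argument, with $(\fn_\xi,\g_1)$ in place of $(\fu,\fh)$, gives the base curve $\Psi_0$ in terms of $\dim\g_1$ functions. Now the central summand is the line $\g_\theta$, so the integral is scalar. Next write, uniquely,
$$\Psi=\exp(w_{r(\xi)-1})\cdots\exp(w_1)\Psi_0,\qquad w_i:M\to\lambda^i\bigoplus_{j>i}\g_j ,$$
and put $\Psi_{[i]}=\exp(w_i)\cdots\exp(w_1)\Psi_0$. For $i\geq1$,
$$\Psi^{-1}\Psi'\equiv\Psi_{[i-1]}^{-1}\Psi_{[i-1]}'+\Ad(\Psi_0)^{-1}w_i'\pmod{\lambda^{i+1}}.$$
So the $\lambda^i$-coefficient of \eqref{eq} reads $w_i'\in c_i+\lambda^i\Ad(\Psi_0)\g_{i+1}$, where $c_i$ takes values in $\lambda^i\bigoplus_{j>i}\g_j$ and is determined by $\Psi_{[i-1]}$. The $\fn_\xi$-module generated by $\g_{i+1}$ is $\bigoplus_{j>i}\g_j$. For generic $\Psi$ this space is therefore spanned by the values of $\Ad(\Psi_0)\g_{i+1}$. Lemma \ref{lin} then gives $w_i$ in terms of $\dim\g_{i+1}$ free functions, with no further integration.
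\end{proof}

\section{The obstruction for $G_2$, $F_4$ and $E_8$}

In this section the grading is that of $\xi=\rho$, so $\g_1=\bigoplus_i\g_{\alpha_i}$. An element of $\g_1$ is \emph{regular} if all its $n$ components are non-zero.

\subsection{A lemma on regular elements}

\begin{lem}\label{key}
Let $G$ be $G_2$, $F_4$ or $E_8$. If $\eta\in\g_1$ is regular and $X\in\g_1$ satisfies
\begin{equation}\label{ab}
[X,(\ad\eta)^jX]=0\qquad\text{for all }j\geq0,
\end{equation}
then $X\in\C\eta$.
\end{lem}
\begin{proof}
Write $\eta=\sum e_i$ with $0\neq e_i\in\g_{\alpha_i}$, and $X=\sum a_ie_i$. Let $S$ be the set of nodes $i$ of the Dynkin diagram with $a_i\neq0$. We may assume $S\neq\emptyset$.

\smallskip\noindent\emph{Case 1: $S$ contains every node.}
We have $[X,\eta]=\sum_{i<j}(a_i-a_j)[e_i,e_j]$. Let $i,j,k$ be consecutive nodes of a path. The component of $[X,[X,\eta]]$ in $\g_{\alpha_i+\alpha_j+\alpha_k}$ is
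$$\big(a_i(a_j-a_k)-a_k(a_i-a_j)\big)\,[e_i,[e_j,e_k]] .$$
Hence
\begin{equation}\label{ap}
a_i^{-1}+a_k^{-1}=2a_j^{-1}.
\end{equation}
It follows that all the $a_i$ are equal as soon as two adjacent ones are. For $E_8$, the three equations \eqref{ap} centred at the branch node give such a pair. For $G_2$ and $F_4$, take a short root $\alpha_j$ adjacent to a long root $\alpha_i$. The component in $\g_{\alpha_i+2\alpha_j}$ is $a_j(a_i-a_j)[e_j,[e_i,e_j]]$, so $a_i=a_j$. Thus $X\in\C\eta$.

\smallskip\noindent\emph{Case 2: the complement $L$ of $S$ is not empty.}
We derive a contradiction. Let $\mathfrak l$ be the Levi subalgebra with simple roots $\alpha_j$, $j\in L$. Then $\eta_L=\sum_{j\in L}e_j$ is a principal nilpotent element of $\mathfrak l$. For $k\in S$, let $V_k$ be the sum of the root spaces of the roots in $\alpha_k+\sum_{j\in L}\mathbb{Z}\alpha_j$. This is an irreducible $\mathfrak l$-module with lowest weight vector $e_k$. Denote its highest weight by $\alpha_k+\delta_k$, and the height of $\delta_k$ by $|\delta_k|$. By the theory of the principal $\mathfrak{sl}_2$, the vector $(\ad\eta_L)^{|\delta_k|}e_k$ is a non-zero highest weight vector, and higher powers of $\ad\eta_L$ kill $e_k$.

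Grade $\fn_\rho$ by the coefficients of the simple roots in $S$. The part of \eqref{ab} of total degree two is $[X,(\ad\eta_L)^jX]=0$. Separating multidegrees, we get
\begin{equation}\label{pair}
[e_i,(\ad\eta_L)^je_k]+[e_k,(\ad\eta_L)^je_i]=0\qquad(i,k\in S,\ j\geq0).
\end{equation}
Suppose that $[V_i,V_k]\neq0$. The tensor product of a lowest weight vector of $V_i$ with a highest weight vector of $V_k$ generates $V_i\otimes V_k$. So the first term of \eqref{pair} is non-zero for $j=|\delta_k|$. If $i=k$ this is absurd, so
\begin{equation}\label{vv}
[V_k,V_k]=0\qquad\text{for all }k\in S .
\end{equation}
If $i\neq k$, the second term must be non-zero too, so $|\delta_i|\geq|\delta_k|$. By symmetry $|\delta_i|=|\delta_k|$, and comparing weights gives $\delta_i=\delta_k$. Now $[V_i,V_k]\neq0$ whenever the path from $i$ to $k$ has no other node in $S$, because the sum of the simple roots along the path is a root. Hence $\delta_k$ is the same for all $k\in S$.

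If $S=\{k\}$, then \eqref{vv} says that $\alpha_k$ has coefficient $1$ in $\theta$, which does not happen in these three types. So $|S|\geq2$. The support of $\delta_k$ is the union of the components of $L$ adjacent to $k$. Therefore every component of $L$ is adjacent to every node of $S$. As the diagram is a tree, $L$ is connected and $S$ consists of end nodes. This rules out $G_2$ and leaves the following cases.
\begin{itemize}
\item $F_4$, $S=\{1,4\}$. Since $\alpha_2+2\alpha_3+2\alpha_4$ is a root, $[V_4,V_4]\neq0$.
\item $E_8$, $S=\{k,8\}$ with $k=1$ or $2$. Since $\alpha_k$ has coefficient $2$ in the highest root of $E_7$, we have $[V_k,V_k]\neq0$.
\item $E_8$, $S=\{1,2\}$ or $\{1,2,8\}$. Here $L$ is of type $A_m$ with $m=6$ or $5$. Up to duality, $V_1$ is the standard module and $V_2$ is its second exterior power. So $|\delta_1|=m$ differs from $|\delta_2|=2m-2$.
\end{itemize}
Each case is a contradiction.
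\end{proof}

\subsection{Rigidity of free formulae}

A \emph{base formula} of type $\xi$ is a holomorphic map $F_0:\cO\to\exp\fn_\xi$, with $\cO\subset J^k$ open and connected, whose \emph{velocity} $F_0^{-1}DF_0$ takes values in the space $\g_1$ of $\xi$. Setting $\lambda=0$ in a free formula gives a base formula, which is dominant if the free formula is. If $x$ denotes the $\g_1$-component of $\log F_0$, then the velocity is $Dx$.

\begin{thm}\label{rigid}
Let $G$ be $G_2$, $F_4$ or $E_8$, and let $F_0$ be a base formula of type $\rho$ whose velocity is regular at some point. Then $dF_0$ has rank at most $1$. Thus, near that point, all the curves produced by $F_0$ are reparametrizations of a single curve.
\end{thm}
\begin{proof}
We work with functions of finitely many of the variables $z$, $f_a^{(p)}$. Put $\omega=F_0^{-1}dF_0$ and $\eta=\omega(D)$, and restrict to the dense open set where $\eta$ is regular. Fix $a$. Let $Y_p=\partial/\partial f_a^{(p)}$ for $p\geq0$ and $Y_p=0$ for $p<0$, and put $X_p=\omega(Y_p)$. We have $[Y_p,D]=Y_{p-1}$ and $[Y_p,Y_q]=0$. So the Maurer--Cartan equation gives, for all integers $p,q$,
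\begin{align}
X_{p-1}&=Y_p\eta-DX_p-[\eta,X_p],\label{mc1}\\
[X_p,X_q]&=Y_qX_p-Y_pX_q .\label{mc2}
\end{align}

We claim that $X_p\in\C\eta$ at each point, for all $p$. This is clear for $p>k$, where $X_p=0$. Suppose that $X_{p+1}\in\C\eta$. Then \eqref{mc1} shows that $X_p$ takes values in $\g_1$. By induction on $j$, it also shows that $X_{p-j}$ takes values in $\g_1\oplus\dots\oplus\g_{j+1}$, with $\g_{j+1}$-component $(-\ad\eta)^jX_p$.

Now take $q=p-j$ in \eqref{mc2}. The right-hand side has no component in $\g_{j+2}$, while that of the left-hand side is $[X_p,(-\ad\eta)^jX_p]$. So $X_p$ satisfies \eqref{ab}, and Lemma \ref{key} gives $X_p\in\C\eta$. The claim follows by descending induction on $p$.

Since this holds for each $a$, and $\omega(D)=\eta$, we also have $\omega(\partial/\partial z)\in\C\eta$. So $\omega$ has rank at most $1$ on a dense set, and hence everywhere.
\end{proof}

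\begin{thm}\label{main-}
For a compact simple Lie group $G$ with trivial centre, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is not $G_2$, $F_4$ or $E_8$;
\item[(b)] there is a complete formula of every canonical type;
\item[(c)] there is a dominant free formula of type $\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{main+} shows that (a) implies (b), and we have seen that (b) implies (c). Given (c), we obtain a dominant base formula $F_0$. No component of $x$ is constant, so no component of $Dx$ vanishes identically, and the velocity is regular somewhere. By Theorem \ref{rigid}, $G$ cannot be $G_2$, $F_4$ or $E_8$.
\end{proof}

\subsection{Formulae for the harmonic map itself}

One might still hope for a formula which gives $\varphi$ directly, for instance through orthogonal projections as in \cite{FSW1}. We now exclude this too, by recovering $\Phi$ from the jets of $\varphi$.

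Let $\varphi$ have finite uniton number, and put $h=r(\rho)$ and
$$\nabla=\partial_z+\tfrac12(1-\lambda^{-1})\ad(\varphi^{-1}\varphi_z).$$
Let $Z_q(z)\supset H_+$ be spanned by the vectors $(\nabla^js)(z)$, for $j\leq q$ and smooth $s:M\to H_+$. The quotient $Z_q(z)/H_+$ is spanned by finitely many vectors which depend smoothly on the $q$-jet of $\varphi$ at $z$.

Take $\Phi$ and $\xi$ as in the first sentence of Theorem \ref{bg}. Since $\nabla=\Phi^{-1}\circ\partial_z\circ\Phi$, the space $\Phi Z_q$ is spanned by the derivatives, up to order $q$, of the sections of $W$. Now $W$ is contained in the constant space $\lambda^{-r(\xi)}H_+$, with codimension $r(\xi)\dim\g$. Therefore
$$\dim Z_q(z)/H_+\leq r(\xi)\dim\g\leq h\dim\g .$$
We call $\varphi$ \emph{full} at $z$ if $\dim Z_q(z)/H_+=h\dim\g$ for some $q$. In that case $\xi=\rho$ and
\begin{equation}\label{recover}
\Phi(z)^{-1}H_+=\lambda^hZ_q(z).
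\end{equation}
Moreover the base curve has regular velocity off a discrete set, since otherwise Lemma \ref{lower} would lower the type to some $\rho-H_i$.

Generic solutions of type $\rho$ give full maps. To see this, take $0\neq e_{-\theta}\in\g_{-\theta}$ and consider the holomorphic sections $\lambda^{i-h}\Psi e_{-\theta}$ of $W$, for $i\geq0$. Modulo $\lambda^hH_+$, their derivatives at a point span the same space as their values. This space is $\lambda^{-h}H_+$, because the values of $\Psi_0e_{-\theta}$ span $\g^\C$.

\begin{thm}\label{maps}
Let $G$ be $G_2$, $F_4$ or $E_8$. Let $\mathcal F:\cO\to G$ be a smooth map on an open subset of $J^k$ such that $\varphi_f=\mathcal F\circ j^kf$ is a harmonic map of finite uniton number for every holomorphic germ $f$ with jet in $\cO$. Suppose that $\varphi_{f_0}$ is full at some point. Then some jet of $f_0$ has a neighbourhood on which all the maps $\varphi_f$ have the same $S^1$-invariant extended solution $u_\rho\circ\Phi$, up to reparametrization.
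\end{thm}
\begin{proof}
The dimension of $Z_q(z)/H_+$ is a lower semicontinuous function of $j^{k+q}f(z)$, and it is at most $h\dim\g$. So it equals $h\dim\g$ on an open set of jets which, for suitable $q$, contains jets of $f_0$. On this set, \eqref{recover} expresses $\Phi(z)$ as a smooth function of $j^{k+q}f(z)$, with values in the closure of $U_\rho$.

Choose a jet of $f_0$ in this set at which $\Phi$ lies in $U_\rho$ and the base curve has regular velocity. After a constant conjugation, this value of $\Phi$ lies in the cell $\exp\fu_\rho$, which is open in the closure of $U_\rho$. Near the chosen jet we thus have a free formula of type $\rho$, and Theorem \ref{rigid} applies.
\end{proof}

If a formula also contains finitely many constant parameters, we apply the theorem for each value of the parameters. Locally, such a formula yields only a finite-dimensional family of unparametrized base curves. The general base curve of type $\rho$ depends, up to reparametrization, on $n-1$ arbitrary functions.

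\section{Harmonic maps into inner symmetric spaces}

The conjugacy class $N_\xi$ of $\gamma_\xi(-1)$ is an inner symmetric space, totally geodesic in $G$. Up to coverings, the $N_\xi$ with $\xi\neq0$ are all the irreducible inner symmetric spaces of $G$. Let $N$ be one of them. Up to isometry, the harmonic maps of finite uniton number into $N$ are given by the solutions of \eqref{eq} which are even in $\lambda$, where $\xi$ runs over the canonical elements with $N_\xi=N$ (\cite[\S5]{BG}, \cite[\S5]{CP2}).

The even part of $\fu_\xi$ is generated by the even part of $\fh_\xi$, which has dimension $\frac12\dim N$. So the definitions of Section \ref{prelim}, Lemma \ref{gen} and the arguments of Section \ref{positive} apply to these even parts, with $\frac12\dim N$ free functions. To obtain the obstruction for every $N$, we need some types other than $\rho$.

\begin{lem}\label{lift}
There is no dominant base formula of type $H_1$ for $G_2$, of type $H_3+H_4$ for $F_4$, or of type $H_1+\dots+H_6$ for $E_8$.
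\end{lem}
\begin{proof}
Let $J$ be the set of nodes which do not occur in $\xi$, that is, $\{2\}$, $\{1,2\}$ or $\{7,8\}$. It is a diagram of type $A_s$, attached at one end to a single node $i=1$, $3$ or $6$. If $\fn_J$ is the sum of its positive root spaces, then $\fn_\rho=\fn_\xi\rtimes\fn_J$. The space $\g_1$ of $\xi$ is
$$V\oplus\bigoplus_{j\notin J\cup\{i\}}\g_{\alpha_j},$$
where $V$ has a basis of root vectors $E_0\in\g_{\alpha_i},E_1,\dots,E_s$. In this basis $\exp\fn_J$ acts on $V$ as the group of lower unitriangular matrices, with the simple root spaces on the subdiagonal. It fixes the other summands.

Suppose that $F_0$ is a dominant base formula, and let $v$ be the $V$-component of its velocity $Dx$. No non-trivial linear combination of the components of $x$ is constant, so the components of $Dx$ are linearly independent over $\C$. The leading principal minors of the matrix $A=(v,Dv,\dots,D^sv)$ are Wronskians of such components, so they do not vanish identically. On a smaller open set of jets we may therefore write $A=lb$, with $l\in\exp\fn_J$ and $b$ invertible and upper triangular. Then $l^{-1}v$ is a non-zero multiple of $E_0$.

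Next, $DA=AC$ for a companion matrix $C$, and so
$$l^{-1}Dl=bCb^{-1}-(Db)b^{-1}.$$
The right-hand side vanishes below the subdiagonal and has non-zero subdiagonal entries. The left-hand side is strictly lower triangular. Hence $l^{-1}Dl$ lies in $\bigoplus_{j\in J}\g_{\alpha_j}$ and has no zero component.

It follows that $F_0l$ is a base formula of type $\rho$, and that its velocity $\Ad(l)^{-1}Dx+l^{-1}Dl$ is regular somewhere. By Theorem \ref{rigid} it has rank at most $1$. So does $F_0$, which is the first factor of $F_0l$ in $\exp\fn_\xi\rtimes\exp\fn_J$. This is a contradiction.
\end{proof}

\begin{thm}\label{sym}
Let $N$ be an irreducible inner symmetric space of $G$. If $G$ is not $G_2$, $F_4$ or $E_8$, then all harmonic maps of finite uniton number into $N$ are obtained without integration from $\frac12\dim N$ free meromorphic functions and finitely many constants, and each type has a complete formula for its even solutions.

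If $G$ is $G_2$, $F_4$ or $E_8$, then one integration suffices, as in Theorem \ref{one}, and there is a canonical $\xi$ with $N_\xi=N$ whose even solutions have no dominant free formula.
\end{thm}
\begin{proof}
Only the last assertion remains to be proved. A dominant formula for even solutions gives a dominant base formula. By the proof of Theorem \ref{main-} and by Lemma \ref{lift}, it is enough to check that the types treated there account for all five symmetric spaces of the three groups.

For $\xi=\rho$, counting the roots of odd height gives $\dim N_\rho=8$, $28$ and $128$. These are the spaces $G_2/SO(4)$, $F_4/Sp(3)Sp(1)$ and $E_8/Spin(16)$.

For $F_4$ and $\xi=H_3+H_4$, the dimensions of $\g_1,\dots,\g_6$ are $4,6,3,4,1,3$. So $\dim N_\xi=16$, and $N_\xi$ is the Cayley plane.

For $E_8$, the element $\xi=H_1+\dots+H_6$ is $(0,1,2,3,4,4,4,20)$ in Bourbaki's coordinates. It differs from the root $(0,1,0,1,0,0,0,0)$ by twice the lattice vector $(0,0,1,1,2,2,2,10)$. So $\gamma_\xi(-1)$ is the involution defined by a root, and $N_\xi=E_8/E_7Sp(1)$.
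\end{proof}

\begin{rem}
Two finer questions about $F_4$ and $E_8$ are not answered here. We do not list all the individual canonical types which have a complete formula. Nor do we know whether one \emph{scalar} integration suffices for their non-generic solutions. For $G_2$ both questions are answered below.
\end{rem}

\section{Harmonic maps of finite uniton number into $G_2$}

Choose root vectors $e_1\in\g_{\alpha_1}$ and $e_2\in\g_{\alpha_2}$, where $\alpha_1$ is short, and put
$$e_3=[e_1,e_2],\quad e_4=[e_1,e_3],\quad e_5=[e_1,e_4],\quad e_6=[e_2,e_5]=-[e_3,e_4].$$
The other brackets of these vectors vanish. We write
\begin{equation}\label{psi}
\Psi=\exp(xe_1)\exp(w_4e_4+w_5e_5)\exp(w_2e_2+w_3e_3)\exp(te_6).
\end{equation}
The coefficient of a vector in $\g_j$ is a polynomial in $\lambda$ of degree less than $j$, and we put $t=\sum\lambda^it_i$. With $a_4=w_4'+w_3x'$ and $a_5=w_5'+w_4x'$, a direct computation gives
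\begin{equation}\label{mcg2}
\begin{split}
\Psi^{-1}\Psi'={}&x'e_1+w_2'e_2+(w_3'+w_2x')e_3+a_4e_4+a_5e_5\\
&+\big(t'-\tfrac12w_3^2x'+w_3a_4-w_2a_5\big)e_6 .
\end{split}
\end{equation}
When $x$ is not constant, dots and superscripts $(3)$, $(4)$ denote derivatives with respect to $x$. The three non-zero canonical elements are the cases $(k,l)=(3,1)$, $(2,1)$ and $(1,0)$ of \cite{CP}.

\subsection{Case $\xi=H_1+H_2$}

The vectors $e_1,\dots,e_6$ have degrees $1,1,2,3,4,5$. If $x$ or $w_2$ is constant, Lemma \ref{lower} lowers the type to $H_2$ or $H_1$, respectively. Suppose that neither is constant. By \eqref{mcg2}, the components of \eqref{eq} along $e_5$, $e_4$ and $e_3$ say that
\begin{equation}\label{w31}
\begin{aligned}
w_5&=y+\lambda y_1+\lambda^2y_2+\lambda^3y_3, &\qquad w_3&=\ddot y+\lambda\ddot y_1,\\
w_4&=-\dot y-\lambda\dot y_1-\lambda^2\dot y_2, & w_2&=-y^{(3)},
\end{aligned}
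\end{equation}
for some functions $y,y_1,y_2,y_3$. In particular $y^{(4)}\not\equiv0$. The component along $e_6$ leaves $t_4$ free and gives
$$\dot t_0=\tfrac12\ddot y^{\,2},\quad \dot t_1=\ddot y\,\ddot y_1,\quad \dot t_2=\ddot y\,\ddot y_2+\tfrac12\ddot y_1^{\,2},\quad \dot t_3=\ddot y_1\ddot y_2-y^{(3)}\dot y_3 .$$
Define $q_1,q_2,q_3$ by
\begin{equation}\label{tq}
t_1=q_1+\ddot y\,\dot y_1-y^{(3)}y_1,\quad t_2=q_2+\ddot y\,\dot y_2-y^{(3)}y_2,\quad t_3=q_3-y^{(3)}y_3 .
\end{equation}
Then the four equations become
\begin{equation}\label{yq}
t_0=\frac12\int\ddot y^{\,2}dx,\quad y_1=\frac{\dot q_1}{y^{(4)}},\quad y_2=\frac{\dot q_2-\frac12\ddot y_1^{\,2}}{y^{(4)}},\quad y_3=\frac{\dot q_3-\ddot y_1\ddot y_2}{y^{(4)}} .
\end{equation}
The data are the six functions $x,y,q_1,q_2,q_3,t_4$. Taking $q_1=q_3=0$ gives even solutions, and so maps into $G_2/SO(4)$.

\subsection{Case $\xi=H_1$}

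The degrees are $1,0,1,2,3,3$, and $w_2=0$. Suppose first that the values of $\eta_1=x'e_1+w_3'e_3$ lie on a line. The centralizer $U(2)$ of $\xi$ is transitive on the lines of $\g_1$, so after a conjugation this line is $\C e_3$. Lemma \ref{lower} then lowers the type to $H_2$.

Otherwise neither $x$ nor $\dot w_3$ is constant, and \eqref{eq} gives
$$w_5=y+\lambda y_1+\lambda^2y_2,\qquad w_4=-\dot y-\lambda\dot y_1,\qquad w_3=\ddot y,$$
together with $\dot t_0=\frac12\ddot y^{\,2}$ and $\dot t_1=\ddot y\,\ddot y_1$. Again $y^{(4)}\not\equiv0$, so $t_0$, $y_1$ and $t_1$ are given by \eqref{tq} and \eqref{yq}. The data are the five functions $x,y,q_1,y_2,t_2$.

\subsection{Case $\xi=H_2$}

The degrees are $0,1,1,1,1,2$, and $x=0$. The function $t_1$ is free, and the only equation is the contact condition
$$t_0'=w_2w_5'-w_3w_4' .$$
As is well known for contact twistor spaces \cite{Bu}, this needs no integration. If $w_5$ is not constant, then $w_2=(t_0'+w_3w_4')/w_5'$, which is a complete formula in the five functions $w_3,w_4,w_5,t_0,t_1$. If $w_5$ is constant and $w_4$ is not, then $w_3=-t_0'/w_4'$. If both are constant, so is $t_0$.

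\medskip
Combining these three cases with Theorems \ref{bg} and \ref{main-} and Lemma \ref{lift}, we obtain:

\begin{thm}\label{g2}
Up to isometry, every non-constant harmonic map $M\to G_2$ of finite uniton number is given by \eqref{psi} in one of the three cases above.

In type $H_2$ the data are free. In types $H_1$ and $H_1+H_2$ they are arbitrary meromorphic functions subject only to the conditions that $x$ is not constant, $y^{(4)}\not\equiv0$, and $\ddot y^{\,2}dx$ has a meromorphic primitive. Neither of these two types has a dominant free formula.
\end{thm}

For $M=S^2$ the data are rational functions, and the last condition is
$$\operatorname{Res}_p\Big(\frac{d^2y}{dx^2}\Big)^2dx=0\qquad\text{for all }p\in S^2 .$$
For a given $x$ these equations are homogeneous and quadratic in the single function $y$. They replace the whole system of quadratic and cubic equations of \cite{CP}.

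\end{document}
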